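# A Wronskian proof of Hardesty's theorem on support varieties for $SL_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardesty determined the support varieties, over the first Frobenius kernel, of all line bundle cohomology groups on $SL_3/B$. We give a short proof that works in every positive characteristic and uses no recursive character formula. A Wronskian argument shows that the first cohomology groups violating Bott's theorem are generated by $p$-th powers of Čech cocycles. They therefore split over the Frobenius kernel into induced modules, and the theorem follows.

## 1. Statement and previous work

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G=SL_3(k)$, with diagonal torus $T$, negative Borel subgroup $B$, Weyl group $W$, Lie algebra $\mathfrak g$ and first Frobenius kernel $G_1$. We write elements of the weight lattice $\Lambda$ as $(r,s)=r\omega_1+s\omega_2$. Put $H^i(\lambda)=H^i(G/B,\mathcal L(\lambda))$, and let $V(M)=V_{G_1}(M)$ be the support variety of a module $M$.

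The closures of the nilpotent orbits in $\mathfrak g$ are $\{0\}\subset\mathcal N_{\min}\subset\mathcal N$. For $\lambda=(r,s)$ define

$$
\mathcal V(\lambda)=
\begin{cases}
\mathcal N & \text{if } p \text{ divides none of } r+1,\ s+1,\ r+s+2,\\
\mathcal N_{\min} & \text{if } p \text{ divides exactly one of them},\\
\{0\} & \text{if } p \text{ divides all three}.
\end{cases}
$$

The dot action of $W$ permutes these three numbers up to sign. So $\mathcal V(\lambda)$ is unchanged by that action and by translations in $p\Lambda$.

**Theorem A** (Hardesty [H]). *For every prime $p$, every $\lambda\in\Lambda$ and every $i$ with $H^i(\lambda)\neq0$,*

$$V(H^i(\lambda))=\mathcal V(\lambda).$$

*In particular, if $w\in W$ and $w\cdot\lambda$ is dominant, then $V(H^i(\lambda))=V(H^0(w\cdot\lambda))$.*

**Previous work.** The case $i=0$ is due to Jantzen [J1] in type A, and to Nakano, Parshall and Vella [NPV] for all types in good characteristic.

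For higher cohomology, the only proof I know of is Hardesty's. It starts from Donkin's recursive character formulas [D] and the Griffith–Andersen description of the weights with two nonzero cohomology groups. For $p$-regular weights it derives further recursions, in case analyses with 14, 12 and 5 cases. For $p$-singular weights it studies two derivatives of the generic dimension. The prime $2$ has a separate argument.

Liu [L] later found filtrations of the modules $H^i(\lambda)$ that give simpler character recursions. See [GR] and [KMRR] for other derivations and generalizations.

**What is new.** The proof below uses none of these recursions, filtrations or nonvanishing criteria. It replaces them with the following splitting, which we prove directly.

**Theorem B.** *Let $\lambda=(m,-n-2)$ with $0\le m\le n$. There is an isomorphism of $G_1T$-modules*

$$H^1(\lambda)\cong\bigoplus_{j=1}^N H^0(\nu_j)\otimes k_{\gamma_j}\qquad(N\ge0),$$

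*where each $\nu_j$ is dominant, $\nu_j\in\lambda+p\Lambda$, and $\gamma_j\in p\Lambda$.*

The corresponding statement about characters can also be obtained by iterating [L, Théorème 1]. I have not found the direct sum decomposition in the literature.

Several ideas are borrowed:

- Lemma 1 is the Wronskian argument behind the Mason–Stothers theorem. Monsky [M] applied that theorem to syzygies of powers of linear forms.
- The variables $x_iy_i$ are used to describe weight spaces of cohomology in [KMRR, §2].
- The upper bound by linkage and the evaluation of characters at a root of unity are used in [NPV] and [H]. We reprove what we need of both.

## 2. Standard facts

Apart from basic algebraic geometry and highest weight theory, we use only the following. All modules in this section are finite dimensional.

**(F1) Rank varieties** [FP, SFB]. For $0\ne\xi\in\mathfrak g$ with $\xi^p=0$, let $A_\xi\cong k[t]/(t^p)$ be the subalgebra generated by $\xi$ in the restricted enveloping algebra. Then $V(M)$ is identified with the set consisting of $0$ and those $\xi$ for which $M$ is not free over $A_\xi$.

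Consequently $V(M\oplus M')=V(M)\cup V(M')$ and $V(M^*)=V(M)$. In a short exact sequence, the variety of each term lies in the union of the other two. If $M$ is a $G$-module, $V(M)$ is closed and $G$-stable.

**(F2) Induced modules** [J1], [NPV, Theorem 6.2.1]. If $\nu$ is dominant, then $V(H^0(\nu))=\mathcal V(\nu)$. This holds for all $p$, since every prime is good for $SL_3$.

**(F3) Line bundles** [J2, Chapters II.2 and II.4–II.6].

- $H^0(\lambda)\ne0$ exactly when $\lambda$ is dominant. In that case $H^i(\lambda)=0$ for $i>0$.
- If $r=-1$ or $s=-1$, then $H^i(r,s)=0$ for all $i$.
- Serre duality gives $H^i(r,s)^*\cong H^{3-i}(-r-2,-s-2)$.
- For every $\lambda$, the Euler characteristic $\chi(\lambda)=\sum_i(-1)^i\operatorname{ch}H^i(\lambda)$ is given by Weyl's formula.
- (Linkage.) Every composition factor $L(\nu)$ of $H^i(\lambda)$ has $\nu\in W\cdot\lambda+p\Lambda$.

## 3. A lemma on binary forms

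Let

$$P=k[z_1,z_2,z_3]/(z_1+z_2+z_3).$$

This is a polynomial ring in two variables, in which $z_1,z_2,z_3$ are pairwise nonproportional linear forms. Let $P_m$ be its part of degree $m$. Let $v_i(g)$ be the exponent of $z_i$ in $g$, with $v_i(0)=\infty$. For $u\in\mathbb Z^3$ put $|u|=u_1+u_2+u_3$, and define

$$
S(m,u)=\{(g_1,g_2,g_3)\in P_m^{\,3}\ :\ g_1+g_2+g_3=0,\ \ v_i(g_i)\ge u_i\text{ for all }i\}.
$$

Call a triple $f=(f_1,f_2,f_3)$ *primitive* if its entries are nonzero forms of the same degree, with sum zero and no common factor.

**Lemma 1.** *Suppose that $|u|\ge 2m+2$.*

*(a) Any two nonzero elements of $S(m,u)$ are proportional over the fraction field of $P$.*

*(b) If a nonzero element of $S(m,u)$ is a multiple of a primitive triple $f$, then $f_1,f_2,f_3$ are $p$-th powers in $P$.*

*Proof.* Choose an affine coordinate $t$ on $\operatorname{Proj}P=\mathbb P^1$ in which the three points $z_i=0$ are finite. Elements of $P_m$ become polynomials in $t$ of degree at most $m$, and $v_i$ becomes the order of vanishing at the $i$-th point.

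For two triples $g,h$ of polynomials, each with sum zero, we have

$$
\Delta(g,h):=g_1h_2-g_2h_1=g_2h_3-g_3h_2=g_3h_1-g_1h_3 .
$$

Hence $v_i(\Delta(g,h))\ge\min(v_i(g_i),v_i(h_i))$ for each $i$.

(a) If $g,h\in S(m,u)$, the three vanishing orders of $\Delta(g,h)$ sum to at least $|u|>2m$. Its degree is at most $2m$, so it is zero.

(b) Let $g$ be the given element, and take $h=dg/dt$. The three vanishing orders of $\Delta(g,h)$ sum to at least $|u|-3\ge 2m-1$. Its degree is at most $2m-2$, because the terms in $t^{2m-1}$ cancel. So it is zero.

Thus $f_1/f_2=g_1/g_2$ has derivative zero, and lies in $k(t^p)=k(t)^p$. Since $f_1$ and $f_2$ are coprime, both are $p$-th powers. So is $f_3=-f_1-f_2$. ∎

## 4. Proof of Theorem B

### The Čech complex

Realize $G/B$ as the smooth hypersurface

$$X=\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\mathbb P^2\times\mathbb P^2,$$

so that $\mathcal L(r,s)=\mathcal O_X(r,s)$. Here $x_i$ has weight $\varepsilon_i$ and $y_i$ has weight $-\varepsilon_i$, where $\varepsilon_i$ is the $i$-th diagonal character of $T$. Let $D_i$ be the prime divisor $\{y_i=0\}$. Put $U_i=X\setminus D_i$ and $U=U_1\cap U_2\cap U_3$.

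Set $z_i=x_iy_i$. Inverting $y_1y_2y_3$ in the bihomogeneous coordinate ring of $X$ gives $P[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]$. Therefore

$$
\Gamma(U,\mathcal L(r,s))=\bigoplus_{|u|=r-s}P_r\,y^{-u},
\qquad y^{-u}=y_1^{-u_1}y_2^{-u_2}y_3^{-u_3}.
$$

The summand indexed by $u$ has weight $\sum u_i\varepsilon_i$. Since $|u|$ is fixed, these weights are distinct, and we index weight spaces by $u$.

For a nonzero form $g\in P$ we have

$$
\operatorname{ord}_{D_i}(g\,y^{-u})=v_i(g)-u_i. \tag{1}
$$

To see this for $i=1$, invert $y_2y_3$ and eliminate $x_3$. The coordinate ring becomes $k[x_1,y_1,z_2,y_2^{\pm1},y_3^{\pm1}]$, and the exponent of $y_1$ in $g=g(x_1y_1,z_2)$ is $v_1(g)$.

Now let $\lambda=(m,-n-2)$ with $0\le m\le n$. Every intersection of the $U_i$ is a $\mathbb P^1$-bundle over an affine variety, and $\mathcal L(\lambda)$ has degree $m\ge0$ on the fibres. So the Čech complex of this cover computes $H^*(\lambda)$. With cyclic sign conventions, it is

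$$
\bigoplus_{i=1}^3\Gamma(U_i)\longrightarrow
\Gamma(U_2\cap U_3)\oplus\Gamma(U_3\cap U_1)\oplus\Gamma(U_1\cap U_2)
\longrightarrow\Gamma(U).
$$

The first map sends $(b_1,b_2,b_3)$ to $(b_2-b_3,\ b_3-b_1,\ b_1-b_2)$, and the second is the sum. The cover is stable under $G_1T$, so the complex computes cohomology as a $G_1T$-module. The Lie algebra acts through derivations of the localized coordinate ring.

A 1-cocycle is thus a triple $(c_1,c_2,c_3)$ of sections over $U$, with sum zero, such that $c_i$ has no pole along $D_i$. Let $Z$ be the space of 1-cocycles. By (1), for $|u|=m+n+2$,

$$
Z_u=S(m,u)\,y^{-u}. \tag{2}
$$

Also by (1), $H^2(\lambda)_u=0$ if some $u_i\le0$, and otherwise

$$
H^2(\lambda)_u\cong\bigl(P/(z_1^{u_1},z_2^{u_2},z_3^{u_3})\bigr)_m. \tag{3}
$$

Let $Z'\subset Z$ be the space of coboundaries. A triple $(0,-b,b)$ is a cocycle exactly when $b$ has no pole along $D_2$ or $D_3$, that is, when $b\in\Gamma(U_1)$. The same holds cyclically. Hence

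$$
Z'=\sum_{i=1}^3\{c\in Z: c_i=0\}, \tag{4}
$$

and each of the three summands is $T$-stable.

### The splitting

Choose one primitive triple from each class under scalar multiplication. For such a triple $f$, of degree $d$, put

$$
a_i=v_i(f_i),\qquad c_f=f\,y^{-a},\qquad \mu_f=(d,\,d-|a|),\qquad \gamma_f=\sum a_i\varepsilon_i .
$$

Then $c_f$ is a triple of sections of $\mathcal L(\mu_f)$ over $U$, of weight $\gamma_f$. By (1), its $i$-th entry has order exactly $0$ along $D_i$.

Let $\sigma\in\Gamma(U,\mathcal L(\lambda-\mu_f))$. It follows that $\sigma c_f$ is a cocycle if and only if $\sigma$ has no pole along any $D_i$, that is, if and only if $\sigma$ is a global section. So the cocycles proportional to $f$ form the $T$-stable subspace

$$M_f=H^0(\lambda-\mu_f)\,c_f\subset Z.$$

We claim that

$$
Z=Z'\oplus\bigoplus_f M_f. \tag{5}
$$

It suffices to check this on each nonzero weight space $Z_u$. We have $|u|=m+n+2\ge2m+2$. By (2) and Lemma 1(a), the nonzero elements of $Z_u$ are all proportional. There are two possibilities.

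- They have a zero entry. Then $Z_u=Z'_u$ by (4), and $(M_f)_u=0$ for every $f$.
- They have no zero entry. Then $Z'_u=0$ by (4). Moreover $Z_u=(M_f)_u$ for the unique $f$ proportional to them, and all other $M_f$ vanish in this weight.

This proves (5).

Suppose that $M_f\ne0$. Lemma 1(b), applied to a weight vector of $M_f$, shows that the $f_i$ are $p$-th powers. So $p$ divides $d$ and every $a_i$. Therefore $\mu_f,\gamma_f\in p\Lambda$, and the entries of $c_f$ are $p$-th powers.

Derivations kill $p$-th powers, so the map $\sigma\mapsto\sigma c_f$ commutes with $\mathfrak g$. Thus $M_f$ is a $G_1T$-submodule of $Z$, isomorphic to $H^0(\lambda-\mu_f)\otimes k_{\gamma_f}$. The weight $\lambda-\mu_f$ is dominant because $M_f\neq 0$. Since $H^1(\lambda)=Z/Z'$ is finite dimensional, (5) proves Theorem B. ∎

**Example.** The triple $f=(z_1^p,z_2^p,z_3^p)$ has $\mu_f=(p,-2p)$ and $\gamma_f=0$. It contributes the summand $H^0(m-p,\,2p-2-n)$ when $p\le m\le n\le 2p-2$.

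## 5. Proof of Theorem A

**Step 1: the upper bound.** We first show that $V(L(\nu))\subset\mathcal V(\nu)$ for dominant $\nu$, by induction on the dominance order. The composition factors of $H^0(\nu)/L(\nu)$ are modules $L(\nu')$ with $\nu'<\nu$, and $\mathcal V(\nu')=\mathcal V(\nu)$ by linkage. So (F1) and (F2) give the claim. Applying linkage to $H^i(\lambda)$ now gives

$$V(H^i(\lambda))\subset\mathcal V(\lambda)\qquad\text{for all } i \text{ and }\lambda.$$

**Step 2: reduction by symmetry.** Exchanging $x$ and $y$ identifies $H^i(s,r)$ with the twist of $H^i(r,s)$ by the inverse-transpose automorphism of $G$. This automorphism preserves every nilpotent orbit. Using Serre duality as well, we see that the assertions of Theorem A for

$$H^i(r,s),\qquad H^i(s,r),\qquad H^{3-i}(-r-2,-s-2)$$

are equivalent.

By (F2) and (F3), the theorem holds if $r,s\ge0$, and hence also if $r,s\le-2$. It is vacuous if $r=-1$ or $s=-1$. So we may assume that $\lambda=(m,-n-2)$ with $m,n\ge0$. Then $H^0(\lambda)=H^3(\lambda)=0$.

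The two symmetries together exchange $H^i(m,-n-2)$ and $H^{3-i}(n,-m-2)$. It therefore suffices to treat $H^1(\lambda)$ for $m\le n$, and $H^2(\lambda)$ for $m<n$.

**Step 3: $H^1(\lambda)$ for $m\le n$.** If this module is nonzero, Theorem B writes it over $G_1$ as a nonempty direct sum of modules $H^0(\nu_j)$ with $\mathcal V(\nu_j)=\mathcal V(\lambda)$. By (F1) and (F2), its support variety is $\mathcal V(\lambda)$.

It remains to show that $V(H^2(\lambda))\supset\mathcal V(\lambda)$ for $m<n$. This is trivial if $\mathcal V(\lambda)=\{0\}$. In the other two cases it is enough, by (F1), to find $\xi$ in the dense orbit of $\mathcal V(\lambda)$ such that $\xi^p=0$ and $H^2(\lambda)$ is not free over $A_\xi$.

**Step 4: $H^2(\lambda)$ when $\mathcal V(\lambda)=\mathcal N_{\min}$.** Take the matrix unit $\xi=E_{12}$. It shifts the index $u$ by $(1,-1,0)$. So $H^2(\lambda)$ is the direct sum of the $A_\xi$-submodules

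$$K_j=\bigoplus_{u_3=j}H^2(\lambda)_u .$$

We read off two of their dimensions from (3).

- If $u_3=1$, then $P/(z_3)=k[z_1]$. The weight space has dimension one if $u_1,u_2>m$, and is zero otherwise. Since $u_1+u_2=m+n+1$, we get $\dim K_1=n-m$.
- If $u_3=n$, then $z_3^n$ contributes nothing in degree $m<n$, and $u_1+u_2=m+2$. The weight space has basis $z_1^{u_1-1}z_2^{u_2-1}$ if $u_1,u_2\ge1$, and is zero otherwise. So $\dim K_n=m+1$.

Up to sign, $n-m$ and $m+1$ are two of the three numbers that define $\mathcal V(\lambda)$. Only one of those three is divisible by $p$. Hence $K_1$ or $K_n$ has dimension prime to $p$, and $H^2(\lambda)$ is not free over $A_\xi$.

**Step 5: $H^2(\lambda)$ when $\mathcal V(\lambda)=\mathcal N$.** One of the three numbers defining $\mathcal V(\lambda)$ is even, so $p\ge3$. The regular nilpotent element $\xi=E_{12}+E_{23}$ therefore satisfies $\xi^p=0$.

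Fix a primitive $p$-th root of unity $\zeta\in\mathbb C$, and define a ring homomorphism

$$q:\mathbb Z[\Lambda]\to\mathbb C,\qquad q(e^{(r,s)})=\zeta^{r+s}.$$

Grade any $G$-module $M$ by giving the weight $(r,s)$ degree $r+s$. Then $\xi$ has degree $1$. If $M$ is free over $A_\xi$, it has a homogeneous $A_\xi$-basis, obtained by lifting a homogeneous basis of $M/\xi M$. In that case $q(\operatorname{ch}M)$ is a multiple of $1+\zeta+\dots+\zeta^{p-1}=0$. So it suffices to show that $q(\operatorname{ch}H^2(\lambda))\ne0$.

Weyl's formula gives, for every weight $(r,s)$,

$$
q(\chi(r,s))=\zeta^{-r-s}\,
\frac{(1-\zeta^{r+1})(1-\zeta^{s+1})(1-\zeta^{r+s+2})}{(1-\zeta)^2(1-\zeta^2)} .
$$

This depends only on $(r,s)$ modulo $p$. It is nonzero at $\lambda$ because $\mathcal V(\lambda)=\mathcal N$. Theorem B now gives $q(\operatorname{ch}H^1(\lambda))=N\,q(\chi(\lambda))$ with $N\ge0$. Since $\operatorname{ch}H^2(\lambda)=\chi(\lambda)+\operatorname{ch}H^1(\lambda)$, we obtain

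$$q(\operatorname{ch}H^2(\lambda))=(N+1)\,q(\chi(\lambda))\ne0 .$$

This completes the proof of Theorem A. ∎

## References

[D] S. Donkin, *The cohomology of line bundles on the three-dimensional flag variety*, J. Algebra 307 (2007).

[FP] E. Friedlander and B. Parshall, *Support varieties for restricted Lie algebras*, Invent. Math. 86 (1986).

[GR] Z. Gao and C. Raicu, *Cohomology of line bundles on the incidence correspondence*, arXiv:2210.03656.

[H] W. Hardesty, *Support varieties of line bundle cohomology groups for $SL_3(k)$*, J. Algebra 448 (2016); arXiv:1408.2273.

[J1] J. C. Jantzen, *Support varieties of Weyl modules*, Bull. London Math. Soc. 19 (1987).

[J2] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[KMRR] A. Kyomuhangi, E. Marangone, C. Raicu and E. Reed, *Cohomology on the incidence correspondence and related questions*, arXiv:2411.13450. See also their *Cohomology characters on the incidence correspondence*, arXiv:2609.01371.

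[L] L. Liu, *Cohomologie des fibrés en droites sur $SL_3/B$ en caractéristique positive : deux filtrations et conséquences*, arXiv:1903.08758.

[M] P. Monsky, *Mason's theorem and syzygy gaps*, J. Algebra 303 (2006).

[NPV] D. Nakano, B. Parshall and D. Vella, *Support varieties for algebraic groups*, J. Reine Angew. Math. 547 (2002).

[SFB] A. Suslin, E. Friedlander and C. Bendel, *Support varieties for infinitesimal group schemes*, J. Amer. Math. Soc. 10 (1997).
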